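\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{I_\gamma}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}

\title{Pointwise non-improvability of endpoint estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mihula, Pick and Schikorra showed that replacing the domain $L^1(\rn)$ of the Riesz potential $\I$ by $L^{1,q}(\rn)$, $q<1$, does not improve the target, as long as the competing targets are normable, or are rearrangement invariant and have a Fatou property. We remove all of these restrictions and characterize the pairs of rearrangement-invariant quasi-Banach domains which have the same targets. The main result is pointwise: if the $K$-functional of $f$ for the couple $(L^1,L^{n/\gamma,1})$ is dominated by that of $g$, then $\I|f|\le C\I h$ everywhere for some $h$ with $h^*\le g^*$. For subspaces of $L^1$, the target can be improved exactly when the unit ball is equi-integrable. The same criterion is proved for maximal operators and singular integrals. We also establish the optimality of $L^p$ in the critical trace inequality, among all lattices and in every real dimension.
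\end{abstract}

\maketitle

\section{Introduction and overview}

Let $n\in\mathbb N$ and $\gamma\in(0,n)$. Up to a normalizing factor, which we omit, the \emph{Riesz potential} of a function $f$ on $\rn$ is
\[
\I f(x)=\int_{\rn}\frac{f(y)}{|x-y|^{n-\gamma}}\,dy .
\]
For $1<p<\frac n\gamma$ and $0<q\le\infty$, it maps the Lorentz space $L^{p,q}$ into $L^{\frac{np}{n-\gamma p},q}$, so that lowering $q$ is rewarded with a smaller target. At the two ends of this range one has
\begin{equation}\label{E:endpoints}
\I\colon L^1\to L^{\frac n{n-\gamma},\infty}\qquad\text{and}\qquad \I\colon L^{\frac n\gamma,1}\to L^\infty .
\end{equation}

Mihula, Pick and Schikorra \cite{MPS} asked whether there is any such reward for passing from $L^1$ to the non-normable space $L^{1,q}$, $q<1$. They proved by two methods that there is none, each time within a certain class of targets. In \cite[Theorem~2.7]{MPS} the targets are \emph{normable}, which allows one to sum estimates for characteristic functions. In \cite[Theorems~2.16 and~2.20]{MPS} they are \emph{rearrangement invariant} and have a \emph{weak Fatou property}, which allows one to pass to an extremal function. In both cases the smaller domain is required to keep the fundamental function of the larger one, at least near zero or near infinity.

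This leaves two questions. Could the gain be visible in a target of some other kind, such as a weighted or trace space which is not normable? And which domains, exactly, give no gain? We answer both. The answer rests on a statement which involves no function spaces. Put $\theta=\gamma/n$, let $f^*$ be the nonincreasing rearrangement of $f$, and set
\begin{equation}\label{E:S}
Sf(t)=t^{\theta-1}\int_0^t f^*(s)\,ds+\theta\int_t^\infty f^*(s)s^{\theta-1}\,ds,\qquad t>0.
\end{equation}
This is the Calder\'on operator associated with \eqref{E:endpoints}. Our main result, Theorem~\ref{T:main}, says that for $g\in L^1+L^{n/\gamma,1}$,
\[
Sf\le Sg\quad\Longrightarrow\quad \I|f|\le C\,\I h\ \text{ at every point, for some $h\ge0$ with $h^*\le g^*$,}
\]
and that the hypothesis cannot be weakened. For instance, the potential of any integrable function lies everywhere below the potential of a function from $L^{1,q}$ of comparable quasi-norm. Hence \emph{no} monotone homogeneous functional of the potential can tell the two domains apart.

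In Theorem~\ref{T:class} we deduce a necessary and sufficient condition for two rearrangement-invariant quasi-Banach domains to have the same targets. It becomes very simple at the endpoints (Theorem~\ref{T:end}). A domain $W\emb L^1$ has the same targets as $L^1$ if its unit ball is not equi-integrable; otherwise the target can be improved, even among rearrangement-invariant Banach function spaces. The fundamental function does not decide the matter: there is a space with the fundamental function of $L\log L$ and with the targets of $L^1$.

Criteria of the same type settle three more problems. The first concerns the inequality $\I\colon L^{p,1}\to L^p(\nu)$ of Korobkov and Kristensen \cite{KK}, in which $\nu$ has dimension $n-\gamma p$. Its optimality was proved in \cite[Example~2.13]{MPS} for affine subspaces, with $\gamma$ and $\gamma p$ integers, and it is noted there that the available methods do not seem to reach the noninteger case. Theorem~\ref{T:trace} covers all dimensions and all lattices. Next, Theorem~\ref{T:MT} treats the maximal operators and singular integrals of \cite[Example~2.18]{MPS}, with arbitrary quasi-Banach lattices as targets. Finally, Theorem~\ref{T:abstract} returns to abstract operators and replaces the hypothesis of \cite[Theorem~2.7]{MPS} by a weaker one, which is also necessary.

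Several ingredients have a history. The idea of replacing a function by a multiple of a characteristic function with the same local masses is due to Moon \cite{Moon}; see also de Guzm\'an \cite{dG} for point masses, and Carro \cite{Carro} for a general theory. There it serves to approximate, and the norm estimate follows in the limit. Here we need exact domination, and for $\I$ we must spread mass as well as concentrate it. The splitting into pieces relies on the $K$-divisibility theorem of Brudnyi and Krugljak \cite{BK,Cw}. For rearrangement-invariant Banach targets, the optimal spaces for $\I$ are described in \cite{EMMP}, and the link between optimal domains and interpolation appears in \cite{CR} and, for Sobolev embeddings and the couple $(L^1,L^{n/m,1})$, in \cite{KP}. The construction of the smallest rearrangement-invariant quasi-Banach target is taken from \cite{ST,STZ}, where it is carried out for the Hardy and Calder\'on operators. Theorem~\ref{T:trace} has a classical counterpart for limiting Besov spaces \cite[Section~18]{Tr}. The recent papers \cite{Kot,Kub,MPSp} obtain Calder\'on-type theorems and optimal endpoints for rearrangement-invariant targets. We are not aware of an earlier version of the pointwise theorem, or of the classification for general targets.

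Let us finally delimit the scope. The full classification is proved for $\I$ only; for maximal and singular operators we treat the endpoint $L^1$. The results on general lattices use the form of the kernels, and they are false under the abstract hypotheses of \cite{MPS} alone (Remark~\ref{R:false}).

\section{Results and proofs}

Functions are real-valued and measurable, and spaces are over $\rn$ with Lebesgue measure unless we say otherwise. For $f\ge0$, the potential $\I f$ is defined at every point, with values in $[0,\infty]$. We write $f_*(\lambda)=|\{|f|>\lambda\}|$ and $f^{**}(t)=\frac1t\int_0^tf^*$, and we let $f^\sharp$ be the nonnegative radially nonincreasing function equimeasurable with $f$. For $1\le p<\infty$ we use the norm
\[
\|f\|_{p,1}=\int_0^\infty f_*(\lambda)^{1/p}\,d\lambda
\]
on $L^{p,1}$, and we abbreviate $\Lambda=L^{n/\gamma,1}$. Constants hidden in $\lesssim$ may depend on the parameters, spaces and operators, but not on the functions.

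A \emph{quasi-normed lattice} is a quasi-normed space of a.e.\ finite functions in which $|f|\le|g|$ implies $\|f\|\le\|g\|$; the quasi-norm is set to be $\infty$ outside the space. It is \emph{rearrangement invariant} (r.i.) if $f^*\le g^*$ implies $\|f\|\le\|g\|$. No Fatou property is assumed. If a quasi-Banach lattice has the constant $\kappa$ in its triangle inequality and $0<\eps\le\frac1{2\kappa}$, then iterating that inequality and using completeness gives
\begin{equation}\label{E:sum}
\Big\|\sum_{k=0}^\infty|u_k|\Big\|\le2\kappa^2\sup_{k\ge0}\eps^{-k}\|u_k\|.
\end{equation}
Below, $\eps$ always denotes such a number for the lattice in which a series is summed.

The operator \eqref{E:S} can be written as
\[
Sf(t)=\int_0^\infty\min\{t^{\theta-1}f_*(\lambda),f_*(\lambda)^\theta\}\,d\lambda .
\]
For fixed $t$ this is a Lorentz norm with a concave fundamental function, so $S$ is subadditive. By \eqref{E:S}, it is countably additive on nonnegative radially nonincreasing functions. The function $Sf(t)$ is nonincreasing, $t^{1-\theta}Sf(t)$ is nondecreasing, and
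\begin{equation}\label{E:sups}
\sup_{t>0}t^{1-\theta}Sf(t)=\|f\|_1,\qquad \sup_{t>0}Sf(t)=\|f\|_\Lambda .
\end{equation}
By dominated convergence,
\begin{equation}\label{E:lims}
\lim_{t\to0^+}t^{1-\theta}Sf(t)=0\ \text{ if $f\in L^1$},\qquad \lim_{t\to\infty}Sf(t)=0\ \text{ if $f\in\Lambda$}.
\end{equation}
The $K$-functional of the couple $(L^1,\Lambda)$ is
\begin{equation}\label{E:K}
K(\tau,f)=\int_0^\infty\min\{f_*(\lambda),\tau f_*(\lambda)^\theta\}\,d\lambda=\tau\, Sf(t),\qquad \tau=t^{1-\theta}.
\end{equation}
Indeed, the integral is a norm majorized by both $\|\cdot\|_1$ and $\tau\|\cdot\|_\Lambda$, and cutting $f$ at the height $f^*(t)$ gives the opposite inequality.

We shall use three classical estimates:
\begin{equation}\label{E:oneil}
\sup_{\rn}\I|f|\lesssim\|f\|_\Lambda,\qquad (\I|f|)^{**}\lesssim Sf,\qquad (\I f^\sharp)^*\gtrsim Sf .
\end{equation}
The first follows from $\I\chi_A\lesssim|A|^\theta$ by the layer cake formula. So does the second, which is O'Neil's inequality \cite{ON}, because $\int_B\I\chi_A\lesssim\min\{|B||A|^\theta,|A||B|^\theta\}$. For the third, replace $|x-y|$ by $|x|+|y|$ to get $\I f^\sharp(x)\gtrsim Sf(|B(0,|x|)|)$.

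Lastly, for a function $g$ we put
\[
s_k(g)=|\{2^k<|g|\le2^{k+1}\}|,\qquad k\in\Z .
\]
If $E_k$ are arbitrary sets with $|E_k|\le s_k(g)$, then
\begin{equation}\label{E:glue}
h=\sup_k2^k\chi_{E_k}\quad\text{satisfies}\quad h^*\le g^*\quad\text{and}\quad \sum_k2^k\chi_{E_k}\le2h,
\end{equation}
since $h_*(\lambda)\le\sum_{2^k>\lambda}s_k(g)\le g_*(\lambda)$.

\subsection{Pointwise domination of Riesz potentials}

We start with the case in which $g$ is a multiple of a characteristic function.

\begin{lemma}\label{L:key}
Let $a,s>0$, and let $f\ge0$ satisfy $\|f\|_1\le as$ and $\|f\|_\Lambda\le as^\theta$. Then there is a set $E$ with $|E|\le s$ such that
\[
\I f\le Ca\,\I\chi_E\quad\text{everywhere in $\rn$,}
\]
where $C$ depends only on $n$ and $\gamma$.
\end{lemma}

\begin{proof}
The hypotheses persist when $(a,s)$ is replaced by $(2a,s/2)$, so it suffices to find $E$ with $|E|\le2s$. If $u,v\ge0$ vanish outside a cube $Q$, then
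\begin{equation}\label{E:far}
\int u\lesssim\int v\quad\text{implies}\quad \I u\lesssim\I v\ \text{ outside $3Q$,}
\end{equation}
because for $x\notin3Q$ the distances $|x-y|$, $y\in Q$, are mutually comparable.

We first spread out the peaks of $f$. Every dyadic cube $Q$ with
\[
\|f\chi_Q\|_\Lambda>a|Q|^\theta
\]
has $|Q|<s$. Let $Q_j$ be the maximal ones, and let $U$ be their union. By Minkowski's inequality in $\ell^{1/\theta}$,
\[
a|U|^\theta\le\Big(\sum_j\|f\chi_{Q_j}\|_\Lambda^{1/\theta}\Big)^\theta\le\int_0^\infty\Big(\sum_j|Q_j\cap\{f>\lambda\}|\Big)^\theta d\lambda\le as^\theta,
\]
so $|U|\le s$. Maximality gives $\|f\chi_{Q_j}\|_\Lambda\le2^\gamma a|Q_j|^\theta$. Every cube satisfies $\int_Qf\le|Q|^{1-\theta}\|f\chi_Q\|_\Lambda$. Hence $\int_{Q_j}f\le2^\gamma a|Q_j|$, and $f\le a$ a.e.\ outside $U$ by the Lebesgue differentiation theorem. On $3Q_j$, the first estimate in \eqref{E:oneil} yields
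\[
\I(f\chi_{Q_j})\lesssim a|Q_j|^\theta\lesssim a\,\I\chi_{Q_j}.
\]
Outside $3Q_j$, the inequality between the outer terms holds by \eqref{E:far}. Summing over $j$, we get $\I(f\chi_U)\lesssim a\,\I\chi_U$ everywhere.

We next concentrate the remainder $f_0=f\chi_{\rn\setminus U}$. Let $P$ be a dyadic cube of side one with $m=\int_Pf_0>0$. Divide it into dyadic cubes $Q$ of a side $\delta$ so small that $a\delta^\gamma\le m$. As $f_0\le a$, there are sets $E_Q\subset Q$ with $a|E_Q|=\int_Qf_0$. Let $E_P$ be their union, and fix $x\in\rn$. By \eqref{E:far}, the cubes with $x\notin3Q$ contribute at most $Ca\,\I\chi_{E_P}(x)$ to $\I(f_0\chi_P)(x)$. The number of the other cubes is bounded in terms of $n$, so they contribute at most $Ca\delta^\gamma\le Cm$. If there are any, then $x\in3P$, and therefore $a\,\I\chi_{E_P}(x)\gtrsim a|E_P|=m$. Thus $\I(f_0\chi_P)\lesssim a\,\I\chi_{E_P}$ everywhere.

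The union $E'$ of the disjoint sets $E_P$ has measure $\|f_0\|_1/a\le s$, and $\I f_0\lesssim a\,\I\chi_{E'}$. The set $E=U\cup E'$ has the required properties.
\end{proof}

To pass to general $g$ we need the $K$-divisibility theorem \cite{BK,Cw}, which reads as follows. Let $(A_0,A_1)$ be a Banach couple and $f\in A_0+A_1$. Suppose that $K(\tau,f)\le\sum_k\psi_k(\tau)$ for all $\tau>0$, where the $\psi_k$ are positive concave functions with $\sum_k\psi_k(1)<\infty$. Then $f=\sum_kf_k$ in $A_0+A_1$, with $K(\tau,f_k)\le c\,\psi_k(\tau)$ for all $\tau$ and $k$, where $c$ is an absolute constant.

\begin{theorem}\label{T:main}
There is a constant $C=C(n,\gamma)$ such that the following holds for every $g\in L^1+\Lambda$ and every measurable $f$.
\begin{enumerate}[(i)]
\item If $Sf\le Sg$ on $(0,\infty)$, then there is $h\ge0$ with $h^*\le g^*$ and
\[
\I|f|(x)\le C\,\I h(x)\quad\text{for every $x\in\rn$.}
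\]
\item Conversely, if $\I f^\sharp\le\I h$ a.e.\ for some $h\ge0$ with $h^*\le g^*$, then $Sf\le C\,Sg$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is immediate from \eqref{E:oneil}. To prove (i), assume $g\ne0$, write $s_k=s_k(g)$, and let $k$ run over the integers with $s_k>0$. Set
\[
\psi_k(\tau)=2^{k+1}\min\{s_k,\tau s_k^\theta\}.
\]
We have $g_*(\lambda)\le\sum_{2^{k+1}>\lambda}s_k$, and $s\mapsto\min\{s,\tau s^\theta\}$ is subadditive. So \eqref{E:K} gives
\[
K(\tau,f)\le K(\tau,g)\le\sum_k\psi_k(\tau).
\]
Since $s_k\le g_*(\lambda)$ for $\lambda\in(2^{k-1},2^k)$, we also have $\sum_k\psi_k(1)\le4K(1,g)<\infty$. Let $f=\sum_kf_k$ be the decomposition provided by $K$-divisibility. The series converges in $L^1_{\rm loc}$, so $|f|\le\sum_k|f_k|$ a.e. By \eqref{E:sups} and \eqref{E:K},
\[
\|f_k\|_1\le c\,2^{k+1}s_k,\qquad \|f_k\|_\Lambda\le c\,2^{k+1}s_k^\theta .
\]
Lemma~\ref{L:key} yields sets $E_k$ with $|E_k|\le s_k$ and $\I|f_k|\lesssim2^k\I\chi_{E_k}$ everywhere. With $h$ from \eqref{E:glue}, we have $h^*\le g^*$ and
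\[
\I|f|\le\sum_k\I|f_k|\lesssim\I\Big(\sum_k2^k\chi_{E_k}\Big)\le2\,\I h.\qedhere
\]
\end{proof}

\subsection{Domains with the same targets}

Since Theorem~\ref{T:main} holds at every point, almost nothing has to be required of a target.

\begin{definition}
A \emph{domain} is a nonzero r.i.\ quasi-Banach lattice $W\emb L^1+\Lambda$. A \emph{gauge} is a functional $\varrho$ with values in $[0,\infty]$, defined on Borel functions $u\colon\rn\to[0,\infty]$, such that $\varrho(cu)=c\varrho(u)$ for $c>0$, and $\varrho(u)\le\varrho(v)$ whenever $u\le v$ everywhere. It is a \emph{target for $W$} if $\varrho(\I|f|)\lesssim\|f\|_W$ for all $f\in W$.
\end{definition}

The quasi-norm of any lattice over $(\rn,\nu)$, where $\nu$ is any Borel measure, is a gauge, and we identify the lattice with it. Other examples are Morrey quasi-norms and Choquet integrals with respect to capacities or Hausdorff contents.

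With a domain $W$ we associate the spaces $\widehat W$ and $Y_W$ defined by
\[
\|f\|_{\widehat W}=\inf\{\|g\|_W:Sf\le Sg\},\qquad \|u\|_{Y_W}=\inf\{\|g\|_W:u^*\le Sg\}.
\]
The next lemma follows the pattern of \cite{ST,STZ}.

\begin{lemma}\label{L:YW}
The space $\widehat W$ is a domain, and $W\emb\widehat W$. The space $Y_W$ is the smallest r.i.\ quasi-Banach lattice which is a target for $W$.
\end{lemma}

\begin{proof}
In both infima we may take $g=g^\sharp$. Clearly $W\emb\widehat W$. The bound $Sg(t)\lesssim\max\{1,t^{\theta-1}\}\|g\|_W$ shows that both functionals vanish only at zero, and that $\widehat W\emb L^1+\Lambda$. Let $g_k=g_k^\sharp$, $k\ge0$. If $Sf_k\le Sg_k$, then $S(\sum|f_k|)\le S(\sum g_k)$. If $u_k^*\le Sg_k$, then
\[
\Big(\sum_k|u_k|\Big)^*(t)\le\sum_ku_k^*(2^{-k-1}t)\le S\Big(\sum_k2^{k+1}g_k\Big)(t).
\]
For two summands, these inequalities give the quasi-triangle inequality. Together with \eqref{E:sum} in $W$, they show that any series whose $k$th term has quasi-norm at most $(\eps/2)^k$ converges. This proves completeness.

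By \eqref{E:oneil}, $Y_W$ is a target for $W$. If $Z$ is another r.i.\ target and $u^*\le Sg$, then $u^*\lesssim(\I g^\sharp)^*$, whence $\|u\|_Z\lesssim\|g\|_W$. Thus $Y_W\emb Z$.
\end{proof}

\begin{theorem}\label{T:class}
For any two domains $W$ and $X$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item Every gauge which is a target for $W$ is a target for $X$.
\item Every r.i.\ quasi-Banach lattice which is a target for $W$ is a target for $X$.
\item $X\emb\widehat W$.
\end{enumerate}
In particular, $\widehat W$ is the largest domain with the same targets as $W$, and two domains $W$ and $X$ have the same targets if and only if $\widehat W=\widehat X$.
\end{theorem}

\begin{proof}
Obviously (i) implies (ii). If (ii) holds, then $Y_W$ is a target for $X$. So for $f\in X$ there is $g$ with $\|g\|_W\lesssim\|f\|_X$ and $(\I f^\sharp)^*\le Sg$. By \eqref{E:oneil}, $Sf\lesssim Sg$, which gives (iii).

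Assume (iii), and let $\varrho$ be a target for $W$. For $f\in X$, choose $g$ with $Sf\le Sg$ and $\|g\|_W\lesssim\|f\|_X$, and take $h$ from Theorem~\ref{T:main}. Then
\[
\varrho(\I|f|)\lesssim\varrho(\I h)\lesssim\|h\|_W\le\|g\|_W\lesssim\|f\|_X.
\]
The last assertion follows by applying the equivalence with $\widehat W$ and $\widehat X$ in the role of $X$.
\end{proof}

\begin{remark}
For $1<p<n/\gamma$ and $0<q\le\infty$, the space $W=L^{p,q}$ is obtained from $(L^1,\Lambda)$ by the real interpolation method. Hence $\widehat W=W$ by \eqref{E:K}, and distinct spaces in this range have distinct targets.
\end{remark}

At the endpoints, condition (iii) can be made explicit. For a domain $W\emb L^{p,1}$, put
\[
\eta_p(W,t)=\sup\{\|g\|_{p,1}:\|g\|_W\le1,\ |\{g\ne0\}|\le t\},\qquad \eta_p(W)=\lim_{t\to0^+}\eta_p(W,t).
\]
Thus $\eta_1(W)=0$ means that the unit ball of $W$ is equi-integrable. For $W\emb\Lambda$, put also
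\[
\zeta(W)=\lim_{t\to\infty}\ \sup_{\|g\|_W\le1}\int_t^\infty g^*(s)s^{\theta-1}\,ds .
\]

\begin{theorem}\label{T:end}
Let $W$ be a domain.
\begin{enumerate}[(a)]
\item If $W\emb L^1$ and $\eta_1(W)>0$, then $W$ and $L^1$ have the same targets, and $Y_W$ is the subspace of $L^{\frac n{n-\gamma},\infty}$ given by $\lim_{t\to0^+}t^{1-\theta}u^*(t)=0$.
\item If $W\emb\Lambda$ and $\zeta(W)>0$, then $W$ and $\Lambda$ have the same targets, and $Y_W$ is the subspace of $L^\infty$ given by $\lim_{t\to\infty}u^*(t)=0$.
\item If $W\emb L^1$ and $\eta_1(W)=0$, then some r.i.\ Banach function space is a target for $W$ but not for $L^1$. The same holds with $\Lambda$ and $\zeta(W)$ in place of $L^1$ and $\eta_1(W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case let $X=L^1$ and $w(t)=t^{1-\theta}$, and say that $t$ is \emph{beyond} $t'$ if $t<t'$. In the second let $X=\Lambda$ and $w=1$, and say that $t$ is beyond $t'$ if $t>t'$. Put $\sigma(t)=\sup_{\|g\|_W\le1}Sg(t)$. For $t$ beyond $\tau$, formula \eqref{E:S} gives, in the respective cases,
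\begin{gather*}
\int_0^tg^*\le t^{1-\theta}Sg(t)\le\int_0^\tau g^*+(t/\tau)^{1-\theta}\|g\|_1,\\
\theta\int_t^\infty g^*(s)s^{\theta-1}ds\le Sg(t)\le\int_\tau^\infty g^*(s)s^{\theta-1}ds+\theta^{-1}(\tau/t)^{1-\theta}\|g\|_\Lambda .
\end{gather*}
As $w\sigma$ is monotone, it follows that $\eta_1(W)$, respectively $\zeta(W)$, is positive if and only if $\beta=\frac12\inf w\sigma$ is positive.

Suppose that $\beta>0$. Let $\Phi\colon(0,\infty)\to[0,1]$ tend to zero at the relevant end, that is, at $0$ in the first case and at $\infty$ in the second. We claim that
\begin{equation}\label{E:Phi}
\Phi\le w\,Sg\quad\text{for some $g$ with $\|g\|_W\lesssim1/\beta$.}
\end{equation}
Choose $t_k$, $k\ge0$, tending monotonically to that end, such that $\Phi\le\eps^{k+1}$ beyond $t_k$. Choose $g_k=g_k^\sharp$ in the unit ball of $W$ with $w(t_k)Sg_k(t_k)\ge\beta$, and put $g=\beta^{-1}\sum_k\eps^kg_k$. By \eqref{E:sum}, $\|g\|_W\lesssim1/\beta$. Given $t$, let $k$ be the first index such that $t$ is not beyond $t_k$. Then
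\[
\Phi(t)\le\eps^k\le\beta^{-1}\eps^kw(t)Sg_k(t)\le w(t)Sg(t),
\]
which proves \eqref{E:Phi}.

By \eqref{E:sups} and \eqref{E:lims}, we may take $\Phi=w\,Sf$ whenever $\|f\|_X=1$. Hence $X\emb\widehat W$, and Theorem~\ref{T:class} shows that $W$ and $X$ have the same targets. Taking $\Phi=wu^*/\sup(wu^*)$ shows that the subspace described in (a) or (b) embeds into $Y_W$. The opposite embedding follows from \eqref{E:sups} and \eqref{E:lims}.

Suppose now that $\beta=0$. The function $1/\sigma$ is quasiconcave, so $\|u\|_Z=\sup_tu^{**}(t)/\sigma(t)$ defines an r.i.\ Banach function space \cite[Chapter~2, Section~5]{BS}. It is a target for $W$ by \eqref{E:oneil}. If $B$ is a ball of measure $t$ and $f=\chi_B/\|\chi_B\|_X$, then $\I f\gtrsim1/w(t)$ on $B$. Hence $\|\I f\|_Z\gtrsim1/(w(t)\sigma(t))$, which is unbounded in $t$.
\end{proof}

Testing on characteristic functions shows that the conditions on the fundamental function in \cite[Theorems~2.16 and~2.20]{MPS} imply $\eta_1(W)>0$ and $\zeta(W)>0$, respectively. If an r.i.\ target has the weak Fatou property and contains the space $Y_W$ from (a) or (b), then by truncation it contains the whole target space in \eqref{E:endpoints}. So the results of \cite{MPS} on $\I$ at the two endpoints are contained in Theorem~\ref{T:end}. Without the Fatou property, the spaces in \eqref{E:endpoints} cease to be the smallest targets, but there is still no gain from shrinking the domain.

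\begin{example}\label{Ex:log}
For $0<q<1$, the space $L^{1,q}$ satisfies (a) and $L^{n/\gamma,q}$ satisfies (b). For an example of a different kind, let
\[
\|g\|_W=\|g\|_1+\sup_{t>0}t\log(e+1/t)\,g^*(t).
\]
The fundamental function of $W$ is equivalent to $t\log(e+1/t)$, so the theorems of \cite{MPS} do not apply to $W\emb L^1$. Nevertheless, $W$ has the same targets as $L^1$. To see this, put $v(t)=1/(t\log(1/t))$, and for $0<\tau<1/e$ let
\[
g_\tau^*(t)=v(\max\{t,\tau^2\})\chi_{(0,\tau)}(t).
\]
Then $\|g_\tau\|_W\lesssim1$ and $\|g_\tau\|_1\ge\int_{\tau^2}^\tau v=\log2$, so $\eta_1(W)>0$. By contrast, the space $L\log L$, normed by $\int_0^\infty g^*(t)\log(e+1/t)\,dt$, has an equivalent fundamental function and falls under (c).
\end{example}

\subsection{Critical traces}

Let $1<p<n/\gamma$ and $d=n-\gamma p$. In this subsection, balls are closed, and $\nu$ is a nonzero Radon measure on $\rn$ such that, for some $A,b>0$,
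\begin{align}
\nu(B(x,r))&\le Ar^d\quad\text{for all $x$ and $r$},\label{E:upper}\\
\liminf_{r\to0^+}r^{-d}\nu(B(x,r))&>b\quad\text{for $\nu$-a.e.\ $x$}.\label{E:lower}
\end{align}
For example, $\nu$ may be the Hausdorff measure $\mathcal H^d$ on a nonempty relatively open part of any Ahlfors $d$-regular set. By \cite[Theorem~1.2]{KK}, condition \eqref{E:upper} implies
\begin{equation}\label{E:KK}
\|\I f\|_{L^p(\nu)}\lesssim\|f\|_{p,1}.
\end{equation}

\begin{theorem}\label{T:trace}
Let $W\emb L^{p,1}$ be a domain.
\begin{enumerate}[(a)]
\item If $\eta_p(W)>0$, then for every $u\in L^p(\nu)$ there is $h\ge0$ with
\[
|u|\le\I h\quad\text{$\nu$-a.e.}\qquad\text{and}\qquad\|h\|_W\lesssim\|u\|_{L^p(\nu)}.
\]
Consequently, $L^p(\nu)$ is the smallest quasi-normed lattice over $(\rn,\nu)$ which is a target for $W$. This applies, in particular, to $W=L^{p,q}$ with $0<q\le1$.
\item If $\eta_p(W)=0$, then some r.i.\ Banach function space over $(\rn,\nu)$, strictly smaller than $L^p(\nu)$, is a target for $W$.
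\end{enumerate}
\end{theorem}

\begin{proof}
(a) Call $u$ \emph{elementary} if it is a finite sum $\sum_ic_i\chi_{K_i}$, where $c_i>0$, the $K_i$ are disjoint compact sets of positive $\nu$-measure, and there is $r_0>0$ such that $\nu(B(x,r))\ge br^d$ for all $x\in\bigcup_iK_i$ and $r\le r_0$. Let $u$ be elementary, with $\|u\|_{L^p(\nu)}=1$.

Denote by $K_i(r)$ the closed $r$-neighbourhood of $K_i$, and take a maximal family of disjoint balls of radius $r\le r_0$ centred in $K_i$. They lie in $K_i(r)$, and their triples cover it. So their number is at most $\nu(K_i(r))/(br^d)$. As $\nu(K_i(r))\to\nu(K_i)$, we obtain
\[
|K_i(r)|\lesssim r^{\gamma p}\nu(K_i)\quad\text{for all sufficiently small $r$.}
\]
Given $s>0$, define $r_i$ by $r_i^\gamma=c\,s^{1/p}c_i$ and put $E=\bigcup_iK_i(r_i)$. If $c=c(n,p,b)>0$ is small enough, there is $t_u>0$ such that $|E|\le s$ whenever $s\le t_u$. For $x\in K_i$, the set $E$ contains $B(x,r_i)$, so $\I\chi_E(x)\gtrsim r_i^\gamma$. We have shown that for each $s\in(0,t_u]$ there is a set $E$ with
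\begin{equation}\label{E:thick}
|E|\le s\qquad\text{and}\qquad \I\chi_E\gtrsim s^{1/p}u,
\end{equation}
where the constant does not depend on $u$ or $s$.

Choose $g$ with $\|g\|_W\le1$, $|\{g\ne0\}|\le t_u$ and $\|g\|_{p,1}\ge\eta_p(W)/2$. Apply \eqref{E:thick} to each positive $s_k=s_k(g)$ to get sets $E_k$, and take $h$ from \eqref{E:glue}. Then $\|h\|_W\le1$ and
\[
\I h\gtrsim\sum_k2^{k+1}s_k^{1/p}\,u\ge\|g\|_{p,1}\,u\ge\tfrac12\eta_p(W)\,u .
\]
This proves the assertion for elementary functions.

By \eqref{E:lower} and inner regularity, each nonnegative function in $L^p(\nu)$ can be approximated from below, in norm, by elementary functions. If $\|u\|_{L^p(\nu)}=1$, repeated approximation of the remainder gives $|u|=\sum_{k\ge0}u_k$ $\nu$-a.e., where each $u_k$ is elementary or zero and $\|u_k\|_{L^p(\nu)}\le\eps^k$. Take $h_k\ge0$ with $u_k\le\I h_k$ and $\|h_k\|_W\lesssim\eps^k$. By \eqref{E:sum}, $h=\sum_kh_k$ is as required. The optimality of $L^p(\nu)$ follows from this and \eqref{E:KK}.

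(b) Rearrangements of functions on $(\rn,\nu)$ are taken with respect to $\nu$, which is nonatomic by \eqref{E:upper}. Put
\[
N_t(u)=\Big(\int_0^t(u^*_\nu)^p\Big)^{1/p},\qquad \sigma(t)=\sup_{\|g\|_W\le1}N_t(\I|g|).
\]
Let $\|g\|_W\le1$ and $\tau>0$. Write $g=g_1+g_2$, where $g_1=g\chi_{\{|g|>g^*(\tau)\}}$. Then $\|g_1\|_{p,1}\le\eta_p(W,\tau)$. Moreover, $|g_2|\lesssim\tau^{-1/p}$, $g_*(\lambda)\lesssim\lambda^{-p}$ and $p\theta<1$, so $\|g_2\|_\Lambda\le C_\tau$. By \eqref{E:KK} and \eqref{E:oneil},
\[
\sigma(t)\lesssim\eta_p(W,\tau)+C_\tau t^{1/p}.
\]
Hence $\sigma(t)\to0$ as $t\to0^+$. Also, $\sigma^p$ is positive, bounded and quasiconcave. Therefore $\|u\|_Z=\sup_tN_t(u)/\sigma(t)$ defines an r.i.\ Banach function space $Z\emb L^p(\nu)$, which is a target for $W$. For $\nu(F)=t$ we have $\|\chi_F\|_Z\ge\|\chi_F\|_{L^p(\nu)}/\sigma(t)$, so $Z\ne L^p(\nu)$.
\end{proof}

\subsection{Maximal operators and singular integrals}

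We now allow $\gamma\in[0,n)$, and we let $T$ be one of the following operators. The first is the maximal operator
\[
M_\gamma f(x)=\sup_{Q\ni x}|Q|^{\theta-1}\int_Q|f|,
\]
the supremum being over cubes with sides parallel to the axes. The second, for which we set $\gamma=\theta=0$, is the principal value convolution with $\mathcal K(x)=\Omega(x)|x|^{-n}$. Here $\Omega\ne0$ is homogeneous of degree zero, and it is Dini continuous and has mean zero on the unit sphere. With $r=1/(1-\theta)$, it is classical that $T\colon L^1\to L^{r,\infty}$ and $T\colon L^1\cap L^\infty\to L^{2r}$ (see \cite[Chapters~I, II and~V]{St}).

\begin{theorem}\label{T:MT}
Let $W\emb L^1$ be a nonzero r.i.\ quasi-Banach lattice. Then $\eta_1(W)>0$ if and only if, for every quasi-Banach lattice $Z$ over $\rn$, the boundedness of $T\colon W\to Z$ implies that of $T\colon L^1\to Z$.
\end{theorem}

\begin{proof}
Suppose first that $\eta_1(W)=0$. Split $g$ at the height $g^*(\tau)$, as in the preceding proof. For $\|g\|_W\le1$, this gives $t^{1/r}(Tg)^*(t)\lesssim\eta_1(W,\tau)+C_\tau t^{1/(2r)}$. Hence the bounded nondecreasing function
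\[
\sigma(t)=\min\{t,1\}+\sup_{\|g\|_W\le1}\ \sup_{s\le t}s^{1/r}(Tg)^*(s)
\]
tends to zero as $t\to0^+$. The functional $\sup_tt^{1/r}u^*(t)/\sigma(t)$ defines a quasi-Banach lattice $Z$, and $T\colon W\to Z$. By dilation, $\sup_{\|f\|_1=1}t^{1/r}(Tf)^*(t)$ is a positive number independent of $t$. So $T$ is not bounded from $L^1$ to $Z$.

From now on, let $\eta=\eta_1(W)>0$ and $T\colon W\to Z$.

\emph{Step 1: prescribing masses.} Let $B_j$ be countably many disjoint balls of the same radius, and let $m_j\ge0$ be summable. We claim that there are $h_j\ge0$, vanishing outside $B_j$, such that
\begin{equation}\label{E:place}
\int h_j=m_j\qquad\text{and}\qquad\Big\|\sum_jh_j\Big\|_W\le\frac2\eta\sum_jm_j .
\end{equation}
We may assume that $\sum_jm_j=\eta/2$. Take $g$ with $\|g\|_W\le1$ and $\|g\|_1\ge\eta/2$ such that $|\{g\ne0\}|$ does not exceed the measure of the balls. Choose disjoint sets $A_j$ with $\int_{A_j}|g|=m_j$, and let $h_j$ be $(g\chi_{A_j})^\sharp$ translated to the centre of $B_j$. Then $(\sum_jh_j)^*\le g^*$, which proves the claim.

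\emph{Step 2: reduction to sums of bumps.} Fix a smooth $\phi\ge0$, supported in $[-1,1]^n$, with $\sum_{j\in\Z^n}\phi(\cdot-j)=1$; then $\int\phi=1$. Consider the finite sums
\begin{equation}\label{E:bumps}
\sum_{j\in\Z^n}m_j\,\delta^{-n}\phi(x/\delta-j),\qquad \delta>0.
\end{equation}
If $f$ is continuous with compact support and $m_j=\delta^nf(\delta j)$, these sums converge to $f$ in $L^1$ as $\delta\to0^+$, and $\sum|m_j|\to\|f\|_1$. By density and iteration, any $f$ with $\|f\|_1=1$ is the sum in $L^1$ of functions $f_k$, $k\ge0$, of the form \eqref{E:bumps} with $\sum_j|m_j|\le2\eps^k$. Sublinearity and the weak-type estimate give $|Tf|\le\sum_k|Tf_k|$ a.e. In view of \eqref{E:sum} in $Z$, it suffices to prove that
\begin{equation}\label{E:goal}
\|Tf\|_Z\lesssim\sum_jm_j
\end{equation}
for $f$ of the form \eqref{E:bumps} with $m_j\ge0$, uniformly in $\delta$. We derive \eqref{E:goal} from pointwise inequalities. These are invariant under dilations, and Step~1 is available at every scale, so we write them for $\delta=1$.

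\emph{Step 3: the maximal operator.} Let $h=\sum_jh_j$ be given by \eqref{E:place} for the balls $B(j,1/4)$. If a cube $Q$ has side at least one, then $\int_Qf\le\int_{4Q}h$. If it is smaller and $Q'$ is the concentric unit cube, then $|Q|^{\theta-1}\int_Qf\le\sup_Qf\lesssim\int_{4Q'}h$. Thus $M_\gamma f\lesssim M_\gamma h$, and \eqref{E:goal} follows.

\emph{Step 4: singular integrals, up to an error term.} By the Dini condition, there is a positive nondecreasing function $\omega$ on $(0,1]$, with $\omega(2t)\lesssim\omega(t)$ and $\int_0^1\omega(t)\frac{dt}t<\infty$, such that
\[
|\mathcal K(x-y)-\mathcal K(x)|\le\omega(|y|/|x|)\,|x|^{-n}\quad\text{for $|x|\ge2|y|>0$.}
\]
The function $\psi(x)=\omega\big(\frac1{1+|x|}\big)(1+|x|)^{-n}$ is integrable and radially nonincreasing, and $\psi(x/2)\lesssim\psi(x)$. Hence its values at points a bounded distance apart are comparable, and $\sum_j\psi(x-j)\lesssim1$. Since one of $|x-j|$ and $|j-i|$ is at least $|x-i|/2$, also $\sum_j\psi(x-j)\psi(j-i)\lesssim\psi(x-i)$. Put
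\[
\Psi(x)=\sum_im_i\psi(x-i),\qquad \mu_j=\Psi(j).
\]
Then
\begin{equation}\label{E:Psi}
\sum_j\mu_j\lesssim\sum_jm_j,\qquad \sum_j\mu_j\psi(x-j)\lesssim\Psi(x),\qquad \Psi(x)\lesssim\mu_j\ \text{ if $|x-j|\le\sqrt n+1$}.
\end{equation}

Let $z\in[0,1]^n$ and $0<\rho\le1/8$. If $u\ge0$ has integral one and vanishes outside $B(j+z,\rho)$, then
\begin{equation}\label{E:compare}
|Tu(x)-T\phi(x-j)|\lesssim\psi(x-j)\quad\text{whenever $|x-j-z|\ge1/4$,}
\end{equation}
uniformly in $z$, $\rho$ and $u$. Indeed, for large $|x-j|$ both terms differ from $\mathcal K(x-j)$ by at most $C\psi(x-j)$, and for the remaining $x$ both are bounded.

With $\rho$ to be fixed below, let $h^z=\sum_jh^z_j$ and $H^z=\sum_jH^z_j$ be given by \eqref{E:place} for the balls $B(j+z,\rho)$ and the masses $m_j$ and $\mu_j$, respectively. Let $z_0=0$ and $z_1=(\frac12,0,\dots,0)$. For each $x$ there is $z'\in\{z_0,z_1\}$ with $\operatorname{dist}(x,\Z^n+z')\ge1/4$. Summing \eqref{E:compare} over $j$, we get
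\begin{equation}\label{E:err}
|Tf(x)|\le|Th^{z'}(x)|+C\Psi(x).
\end{equation}

\emph{Step 5: dominating the error term.} Let $L>0$ be large. By homogeneity, there are $v$ with $0<|v|<1/8$ and $\rho\in(0,|v|/4)$ such that $\mathcal K$ has constant sign and $|\mathcal K|\ge L$ on $B(v,2\rho)$. Let $F\subset[0,1]^n$ be a finite set, containing $z_0$ and $z_1$, whose distance from each point of $[0,1]^n$ is less than $\rho$.

Given $x$, take $z'$ as above, and choose $j\in\Z^n$ and $z\in F$ with $|x-v-j-z|<\rho$. Then
\[
|TH_j^z(x)|\ge L\mu_j,\qquad |TH_j^{z'}(x)|\lesssim\mu_j .
\]
For $i\ne j$, the point $x$ is at distance at least $1/4$ from both $i+z$ and $i+z'$. So \eqref{E:compare} gives $|TH_i^z(x)-TH_i^{z'}(x)|\lesssim\mu_i\psi(x-i)$. As $x$ is at positive distance from the supports of $H^z$ and $H^{z'}$, we can sum these estimates. By \eqref{E:Psi},
\[
|TH^z(x)-TH^{z'}(x)|\ge(L-C)\mu_j,
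\]
where $C$ does not depend on $L$, $v$ or $\rho$. We fix $L$, depending only on $\mathcal K$ and $\phi$, so that the right-hand side is at least $\Psi(x)$. This fixes $\rho$ and $F$ as well. Together with \eqref{E:err}, we obtain
\[
|Tf|\lesssim\sum_{z\in F}\big(|Th^z|+|TH^z|\big).
\]
Since $F$ is finite, \eqref{E:goal} follows from \eqref{E:place} and \eqref{E:Psi}.
\end{proof}

\subsection{Abstract operators and normable targets}

We close with the setting of \cite[Theorem~2.7]{MPS}. Let $(\mathcal R,\mu)$ be a $\sigma$-finite nonatomic measure space, and let $\varphi\not\equiv0$ be nondecreasing and concave, with $\varphi(0)=0$. Let $X=\Lambda_\varphi(\mathcal R,\mu)$ be the Lorentz endpoint space, normed by $\int f^*\,d\varphi$. Let $T$ be a sublinear operator on $X$ and $Z$ a Banach lattice, possibly over another measure space. As in \cite{MPS}, $T$ is \emph{simply approximable from above} if for each $f\in X$ there are nonnegative simple functions $f_j$ with
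\[
\limsup_j\|f_j\|_X\le\|f\|_X\qquad\text{and}\qquad\|Tf\|_Z\lesssim\limsup_j\|Tf_j\|_Z .
\]

\begin{theorem}\label{T:abstract}
Let $W\emb X$ be a nonzero r.i.\ quasi-Banach lattice, and put $m(t)=\sup_{\|g\|_W\le1}g^{**}(t)$ for finite $t\in(0,\mu(\mathcal R)]$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\inf_t\varphi(t)m(t)>0$.
\item For every Banach lattice $Z$ and every sublinear operator $T$ which is simply approximable from above, the boundedness of $T\colon W\to Z$ implies that of $T\colon X\to Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\mu(E)=t\in(0,\infty)$. Take $g$ with $\|g\|_W\le1$ and $g^{**}(t)>m(t)/2$. For large $N$, the arithmetic mean $a$ of the numbers $a_i=g^*(it/N)$, $i=1,\dots,N$, exceeds $m(t)/2$. Split $E$ into sets $E_1,\dots,E_N$ of equal measure, and put $g_l=\sum_ia_{i+l}\chi_{E_i}$, with indices modulo $N$. Then $g_l^*\le g^*$ and $\sum_{l=1}^Ng_l=Na\chi_E$. Hence
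\[
\|T\chi_E\|_Z\le\frac1{Na}\sum_{l=1}^N\|Tg_l\|_Z\lesssim\frac1{m(t)}\lesssim\varphi(t).
\]
We finish as in \cite{MPS}. A nonnegative simple function has the form $f=\sum_k\alpha_k\chi_{F_k}$ with $\alpha_k>0$ and nested sets $F_k$. Thus $\|Tf\|_Z\lesssim\sum_k\alpha_k\varphi(\mu(F_k))=\|f\|_X$, and approximability extends this estimate to all of $X$.

Conversely, let $T$ be the identity, and let $Z$ be normed by $\sup_tu^{**}(t)/m(t)$. Then $W\emb Z$, and $T$ is simply approximable from above, because $Z$ has the Fatou property. By (ii), $1/m(t)\le\|\chi_E\|_Z\lesssim\varphi(t)$ whenever $\mu(E)=t$.
\end{proof}

The hypothesis $\varphi_W\lesssim\varphi$ of \cite[Theorem~2.7]{MPS}, where $\varphi_W$ is the fundamental function of $W$, implies (i) because $m\ge1/\varphi_W$. For $X=L^1(\rn)$, condition (i) says that $\eta_1(W)>0$, so it is strictly weaker by Example~\ref{Ex:log}.

\begin{remark}\label{R:false}
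For abstract operators, the targets cannot be arbitrary quasi-Banach lattices. Consider
\[
Tf(x)=|f(x)|+|x|^{-n}\int_{|y|<|x|}|f(y)|\,dy .
\]
This operator is of weak type $(1,1)$, and it satisfies the lower bound required in \cite[Theorem~2.16]{MPS} on balls centred at the origin. For $q<1$, it maps $L^{1,q}$ into the quasi-Banach lattice $Z=L^{1,q}+\{u:|x|^nu\in L^\infty\}$. However, $Tf\notin Z$ when $f\in L^1\setminus L^{1,q}$ is supported in $\{1\le|x|\le2\}$.
\end{remark}

\end{document}
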